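# Small 1-width does not descend from the universal cover

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct closed Riemannian 3-manifolds of arbitrarily large Urysohn 1-width whose universal covers have 1-width at most 1. This answers a question of Alpert, Balitskiy and Guth, and the same manifolds disprove their conjecture on homological width. In the other direction, every compact Riemannian polyhedron satisfies $\mathrm{UW}_1(X)\le C\log^2(b_1(X)+2)\,\mathrm{UW}_1(\widetilde X)$. This answers two further questions of Alpert, Banerjee and Papasoglu.

## 1. Introduction

The *1-width* $\mathrm{UW}_1(X)$ is the infimum of those $w$ for which $X$ has a continuous map to a graph with all fibers of diameter at most $w$. Covers carry the lifted length metric, $\widetilde X$ is the universal cover, and $b_1(X)=\dim H_1(X;\mathbb Q)$. For an abelian group $R$, the *homological width* $\mathrm{HW}_1(X;R)$ is the infimum of those $w$ such that every null-homologous 1-cycle with coefficients in $R$ bounds in its $w$-neighborhood.

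We settle three problems.

1. Does a bound on $\mathrm{UW}_1(\widetilde X)$ give a bound on $\mathrm{UW}_1(X)$ for compact $X$? This was asked for closed 3-manifolds in [ABG, Question 10], in connection with macroscopic scalar curvature. It is the main question of [ABP].
2. Is there at least a bound $\mathrm{UW}_1(X)\le f(b_1(X))\,\mathrm{UW}_1(\widetilde X)$? This was open even when $\pi_1X$ is free of rank two [ABP, Questions 2 and 3].
3. Is $\mathrm{UW}_1(X)\le c\,\mathrm{HW}_1(X;\mathbb Q/\mathbb Z)$ for a universal $c$? This is the case $k=1$ of a conjecture in [ABG, §3], modeled on Alexandrov's homological dimension theory.

**Previous results.** Katz [Ka] answered the first question positively when $\pi_1X$ is finite or $\mathbb Z$. Alpert, Banerjee and Papasoglu [ABP] proved $\mathrm{UW}_1(X)\le6\,\mathrm{UW}_1(\widetilde X)$ for virtually cyclic $\pi_1X$, and $\mathrm{UW}_1(X)\le\mathrm{UW}_1(\widetilde X)$ for surfaces. Counterexamples were known for the 2-width of 4-manifolds [ABG] and for non-universal covers [ABP]. Under a different hypothesis, on the balls of $X$ itself, [BB2] gives a bound linear in the first mod 2 Betti number. The third statement was known to fail with $\mathbb Z$ in place of $\mathbb Q/\mathbb Z$ [ABG].

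**Theorem A.** *For each $m\ge3$ there is $c>0$ with the following property. For arbitrarily large $b$, the connected sum $M$ of $b$ copies of $S^1\times S^{m-1}$ has a Riemannian metric such that:*

1. *$\mathrm{UW}_1(M)\ge c\log\log b$;*
2. *$M$ has a double cover all of whose connected covers have 1-width at most 1; in particular $\mathrm{UW}_1(\widetilde M)\le1$;*
3. *$\mathrm{HW}_1(M;R)\le1$ for every abelian group $R$.*

**Theorem B.** *There is a universal constant $C$ such that every compact connected Riemannian polyhedron $X$ satisfies*
$$\mathrm{UW}_1(X)\le C\log^2(b_1(X)+2)\cdot\mathrm{UW}_1(\widetilde X).$$

Thus the optimal $f(b)$ lies between $c\log\log b$ and $C\log^2b$. We do not determine its exact order. The restriction $m\ge3$ is necessary, by the theorem of [ABP] on surfaces.

**Method.** Balitskiy and Berdnikov [BB1, §3] *interpolate* between two maps to graphs: they draw the fibers of one map first, and fit the fibers of the other into the remaining room. On a simply connected space this has an additive cost. We make the operation equivariant and show that logarithmically many rounds suffice. This gives Theorem B.

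Theorem A shows that the losses from successive rounds really accumulate. We take a surface filled by long arcs, and make the arcs short by squeezing the metric, in the spirit of [BB1, §4]. On a double cover the arcs form two families, each consisting of disjoint arcs, and one round of interpolation suffices. The deck involution exchanges the families, much as in the example of [ABG]. Downstairs, disjoint fibers can follow only a small proportion of the arcs for a long distance, so they must turn many times. The crossing graphs we use were suggested by Hagen's theorem that contact graphs are quasi-trees [Ha].

## 2. The construction

### A surface filled by an arc

In $\mathbb R^2/\mathbb Z^2$, let $\alpha$ and $\beta$ be the horizontal and vertical circles through the origin. Put $a=(\frac12,0)$ and $a'=(0,\frac12)$. The segment $aa'$ divides the open unit square into a triangle and a pentagon. Remove a small open disc from each. The result is the *block* $B$, with boundary circles $\partial_-$ in the triangle and $\partial_+$ in the pentagon.

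Draw an arc that successively:

- starts on $\partial_-$ and runs inside the triangle to $a$;
- goes once around $\alpha$, to the right;
- follows the segment to $a'$;
- goes once around $\beta$, upwards;
- leaves $a'$ to the right and runs inside the pentagon to $\partial_+$.

This arc crosses itself at $a$, at $a'$ and at the origin. We regard it as smoothly immersed with transverse crossings. It cuts $B$ into two discs, which have 4 and 8 corners at crossings.

Glue $n$ blocks in a row, $\partial_+$ to $\partial_-$, matching the ends of the arcs. We obtain an oriented surface $\Sigma_0$ of Euler characteristic $-2n$, with an immersed arc $\gamma$ having $3n$ crossings. The arc and the boundary give $\Sigma_0$ a cell structure. Two faces have exactly one boundary edge and at most 10 sides. All other faces are 12-gons.

Let $\Sigma'$ be any connected cover of $\Sigma_0$. The lifts of $\gamma$ are called *lines*. The *crossing graph* $H'$ has a vertex for each line and an edge for each crossing. For $A\subset\Sigma'$, let $\Lambda(A)$ be the set of lines containing a side of a closed face that meets $A$. The *spread* of $A$ is the diameter of $\Lambda(A)$ in $H'$.

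The lines along one face span a connected subgraph with at most 12 vertices. A closed face that meets a line has a side on it. Consequently $\Lambda(A)$ spans a connected subgraph whenever $A$ is path-connected.

Write $\widetilde\Sigma$ for the universal cover and $\widetilde H$ for its crossing graph.

**Lemma 1.** *The graph $\widetilde H$ has no cycle of length at most 4, including loops and double edges.*

*Proof.* A shortest such cycle gives a simple closed curve in the union of the lines with at most four corners. For a loop, take an innermost self-intersection. For a double edge, take two intersections of the two lines that are consecutive along one of them.

The curve bounds a disc in the interior of $\widetilde\Sigma$, tiled by 12-gons. Make each tile a regular right-angled hyperbolic 12-gon. The disc is then hyperbolic, with geodesic boundary apart from at most four exterior angles, each at most $\pi/2$. Gauss–Bonnet gives it nonpositive area, which is impossible. ∎

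### The squeezed metric

Fix $m\ge3$. Put
$$M'=\partial(\Sigma'\times D^{m-1})=(\Sigma'\times S^{m-2})\cup(\partial\Sigma'\times D^{m-1}).$$
The projection $r:M'\to\Sigma'$ has a section $x\mapsto(x,\theta_0)$. Van Kampen's theorem gives:

> $(*)$ If $U\subset\Sigma'$ is a connected subcomplex meeting $\partial\Sigma'$, then $r^{-1}(U)\to U$ induces an isomorphism on $\pi_1$.

For $m=3$, a disc over a boundary point kills the circle factor. By $(*)$, the manifolds $M'$ are exactly the connected covers of $M_0=\partial(\Sigma_0\times D^{m-1})$. If $\Sigma'$ is compact, then $\Sigma'\times D^{m-1}$ is an orientable 1-handlebody, so $M'$ is a connected sum of $b_1(\Sigma')$ copies of $S^1\times S^{m-1}$.

Until the end of §4, $C$ denotes constants depending only on $m$.

**Lemma 2.** *There is a Riemannian metric on $M_0$ such that in every connected cover, for all points $p,q$ and all $L\in\Lambda(r(p))$, $L'\in\Lambda(r(q))$,*
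$$d(p,q)\le C\,(d_{H'}(L,L')+1),\qquad d_{H'}(L,L')\le C\,(d(p,q)+1).$$

*Proof.* The manifold $M_0$ consists of $n$ copies of $B\times S^{m-2}$ and two caps. Give these pieces fixed metrics that are matching products near their boundaries. Call the resulting metric $g_0$.

Lift the arc in $B$ to a fixed embedded arc in $B\times S^{m-2}$. To do so, let its sphere coordinate equal $\theta_0$ near the ends and take different values on the two branches at each crossing. These lifts join to an embedded arc $\gamma^\sharp\subset M_0$. Each line $L\subset\widetilde\Sigma$ has a corresponding lift $L^\sharp$ of $\gamma^\sharp$.

The pieces are fixed. Hence there are $\varepsilon>0$ and a function $\rho$, independent of $n$, such that in the universal cover with metric $g_0$:

- (a) distinct arcs $L^\sharp$ are at least $4\varepsilon$ apart;
- (b) $p$ is within $C$ of $L^\sharp$ whenever $L\in\Lambda(r(p))$;
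- (c) if $d_{g_0}(p,q)\le t$, then $\{r(p),r(q)\}$ has spread at most $\rho(t)$.

Take $g=\varphi^2g_0$, where $0<\varphi\le1$, the function $\varphi$ equals 1 outside the $\varepsilon$-neighborhood of $\gamma^\sharp$, and $\gamma^\sharp$ has $g$-length at most 1.

In the universal cover, the first inequality follows from (b), applied at $p$, at $q$ and over crossings. For the second, divide a minimizing path into pieces of $g$-length at most $\varepsilon$. By (a), each piece meets the $\varepsilon$-neighborhood of at most one $L^\sharp$. So, in the metric $g_0$, its endpoints are either within $\varepsilon$ of each other or both within $2\varepsilon$ of one $L^\sharp$. Now apply (c).

For other covers, minimize over deck translates. ∎

## 3. Two upper bounds

**Proposition 3.** *There is a double cover of $M_0$ all of whose connected covers have 1-width at most $C$.*

*Proof.* Locally we can color the branches of $\gamma$ red and blue so that the two branches at each crossing differ. The two choices define a double cover of the image of $\gamma$. Its monodromy along a closed edge path is the parity of the number of turns, which is trivial around every 12-gon. The other two faces collapse from their boundary edges. So this cover extends to a double cover $\widehat\Sigma_0\to\Sigma_0$, in which each crossing involves one red line and one blue line.

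We draw the red lines first and fit the blue edges into the remaining room. The red lines are disjoint embedded arcs; cut along them. The blue edges become disjoint proper arcs dividing the cut surface into its faces. Each copy of a red line is now a boundary interval. By a homeomorphism supported in a thin neighborhood of this interval, slide all blue endpoints off it, into the adjacent part of $\partial\widehat\Sigma_0$. Then glue back.

The red lines and the moved blue edges are disjoint proper arcs. Each complementary piece is a disc, contained in the union of a face and thin neighborhoods of the red lines along that face. The same description holds in every cover $\Sigma'$ of $\widehat\Sigma_0$. Hence the closure of each piece has spread at most 33.

Map $\Sigma'$ to the dual graph of this arc system, collapsing thin collars of the arcs to edges and the rest of each piece to a vertex. All fibers have spread at most 33. Compose with $r$ and apply Lemma 2. ∎

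**Proposition 4.** *Every finite connected cover $M'$ of $M_0$ satisfies $\mathrm{HW}_1(M';R)\le C$ for all $R$.*

*Proof.* Let $z$ be a null-homologous 1-cycle, and put $K=r(\operatorname{supp}z)$. Let $U_0$ be the union of the closed faces having a side on a line of $\Lambda(K)$. Say that a face *escapes* if it can be joined to a face with a boundary edge by a sequence of faces, none in $U_0$, in which consecutive faces share an edge. Let $U\supset U_0$ be the union of the closed faces that do not escape.

A cellular 2-cycle of $(\Sigma',U)$ has coefficient zero on faces outside $U$ that have a boundary edge. It has equal coefficients on adjacent faces outside $U$. Thus $H_2(\Sigma',U;R)=0$, and $H_1(U;R)\to H_1(\Sigma';R)$ is injective.

Take a face of $U$ and a line along it, and walk beside this line to the boundary. We must meet a face of $U_0$, and we stay in $U$ until then. Therefore the line is within distance 11 of $\Lambda(K)$. By Lemma 2, $r^{-1}(U)$ lies within $C$ of $\operatorname{supp}z$.

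The same walk shows that each component of $U$ contains a line of $\Lambda(K)$, so it meets $\partial\Sigma'$. By $(*)$, the map $H_1(r^{-1}U;R)\to H_1(M';R)$ is injective. Hence $z$ bounds in $r^{-1}(U)$. ∎

## 4. A cover of large width

Fix a large integer $k$, and put
$$n=30000^{\,3^{2k+1}},\qquad N=n^{2k+9}.$$

### Choosing the cover

Let $F=\pi_1(\Sigma_0,\gamma(0))$. Each crossing $\gamma(t)=\gamma(t')$ defines a loop $\gamma|_{[0,t']}\cdot(\gamma|_{[0,t]})^{-1}$. Let $S\subset F$ consist of these loops and their inverses, so that $|S|\le6n$. Let $a_i\in S$ come from the crossing $a$ in block $i$. We need two facts.

*The elements $a_1,\dots,a_n$ belong to a free basis of $F$.* Indeed, $B$ deformation retracts onto the union of $\partial_-$, the initial part of the arc up to $a$, and $\alpha\cup\beta$. Attaching block $i$ therefore adds two free generators. If we transport the base point along $\gamma$, one of them is $a_i$.

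*In some free basis, every element of $S$ has length $O(n^2)$.* Transport the base point along a fixed embedded arc across each block instead. This gives a standard basis $c_0,x_1,y_1,\dots,x_n,y_n$, with gluing circles $c_i=c_0[x_1,y_1]\cdots[x_i,y_i]$. An element of $S$ is a product of at most $2n$ factors, each a word of bounded length in some triple $c_{i-1},x_i,y_i$.

An action of $F$ on $[N]=\{1,\dots,N\}$ defines a cover $\Sigma\to\Sigma_0$. Its lines are indexed by $[N]$, and its crossing graph $H$ is the Schreier graph for $S$. In particular, line $v$ crosses line $va_i$ over block $i$. Call a line *bad* if two of its distinct lifts are within distance $2k+1$ in $\widetilde H$, and *good* otherwise.

**Lemma 5.** *There is a connected $N$-sheeted cover $\Sigma$ of $\Sigma_0$ such that:*

1. *at most $N/400$ lines are bad;*
2. *for every interval $J\subset[n]$ of $\ell\ge1$ integers and every $A\subset[N]$ with $|A|\ge N/\sqrt\ell$, there are $v\in A$ and $i\in J$ with $va_i\in A$.*

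*Proof.* Choose a uniformly random homomorphism $F\to\mathrm{Sym}(N)$. The images of any free basis are independent uniform permutations. The action is intransitive with probability at most $\sum_{1\le j\le N/2}\binom Nj^{-1}=O(1/N)$.

For (2), fix $J$ and $A$. The probability that $Aa_i\cap A=\varnothing$ for all $i\in J$ is at most
$$(1-|A|/N)^{\ell|A|}\le e^{-N}.$$
So (2) fails with probability at most $n^2(2/e)^N$.

For (1), a bad line is fixed by a nontrivial product of at most $2k+1$ elements of $S$. There are at most $(6n+1)^{2k+1}\le n^{2k+2}$ such products. For large $k$, each has reduced length at most $t=n^3$ in the second basis above.

Reveal the trajectory of a point under such a reduced word, one letter at a time. Until the first repetition, every step reveals a new value of a permutation, and it causes a repetition with probability at most $t/(N-t)$. The point is therefore fixed with probability at most $2t^2/N$. The expected number of bad lines is at most $2n^{2k+8}=2N/n$, so (1) fails with probability at most $800/n$.

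The three failure probabilities sum to less than 1. ∎

Fix such a cover $\Sigma$.

### Straightening arcs

Let $z$ be a proper arc in $\widetilde\Sigma$ whose endpoints are not on lines. Slide each endpoint along its boundary edge to the end of a line. Join these two lines by a shortest path $L_0,\dots,L_h$ in $\widetilde H$.

The *straightening* of $z$ is the path $P=P_0P_1\cdots P_h$ that starts at the chosen end of $L_0$, follows $L_0$ to its crossing with $L_1$, then follows $L_1$, and so on, finishing at the chosen end of $L_h$. Thus the *segment* $P_j$ is an interval of $L_j$. Together with the two boundary slides, $P$ is homotopic to $z$ relative to its endpoints.

Say that $P$ *runs through* a crossing $x$ along $L$ if some segment $P_j\subset L$ contains in its interior both $x$ and the next crossing on each side of $x$.

**Lemma 6.** *Let $L,L'$ cross at $x$. If the straightenings $P,P'$ of $z,z'$ run through $x$ along $L,L'$ respectively, then $z$ and $z'$ are distinct and intersect.*

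*Proof.* Let $K_1,K_2$ be the lines crossing $L$ next to $x$, and $K_3,K_4$ those crossing $L'$ next to $x$. By Lemma 1, these are four pairwise disjoint embedded proper arcs, and the edge from $x$ to any one of them misses the other three. Each $K_i$ separates $\widetilde\Sigma$. Let $D_i$ be its closed side not containing $x$. The four sets $D_i$ are pairwise disjoint.

Write $L=L_j$, and let $K$ be $K_1$ or $K_2$. The line $K$ is not among $L_0,\dots,L_h$, since this path is shortest and $K$ meets $P_j$ in its interior. Nor does $K$ meet any $L_i$ with $i\ne j$. For $|i-j|\le2$ this would contradict Lemma 1, and for $|i-j|\ge3$ it would shorten the path.

So $P$, including its boundary slides, crosses each of $K_1,K_2$ exactly once. It consists of a part in $D_1$, the two edges of $L$ at $x$, and a part in $D_2$. Likewise $P'$ consists of parts in $D_3$ and $D_4$ and the two edges of $L'$ at $x$.

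Thus $P$ and $P'$ meet only at $x$, where they cross. The arcs $z,z'$ therefore have distinct endpoints and odd intersection number. ∎

### The lower bound

**Proposition 7.** *Every continuous map $f$ from $\Sigma$ to a graph has a fiber of spread greater than $k$.*

*Proof.* Suppose all fibers have spread at most $k$. Homology in this proof has coefficients in $\mathbb Z/2$.

**Step 1: a system of disjoint curves.** By compactness, each point of the graph has a neighborhood whose preimage meets only those closed faces that its fiber meets. Subdivide the graph so that it is bipartite and the preimages of open stars have spread at most $k$. This gives an open cover $\Sigma=W_0\cup W_1$ in which every component of each $W_i$ has spread at most $k$.

Choose a smooth function equal to 0 outside $W_1$ and to 1 outside $W_0$. Let $Z$ be a generic level set at a value in $(0,1)$. It is a disjoint union of circles and proper arcs, avoiding the ends of lines. Every component of $Z$ or of $\Sigma\setminus Z$ lies in $W_0$ or in $W_1$, so it has spread at most $k$.

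Call such a component $A$ *good* if $\Lambda(A)$ contains a good line $v$. In that case, let $\widetilde A$ be a component of its preimage in $\widetilde\Sigma$. The connected set $\Lambda(\widetilde A)$ lies in the union of the $k$-balls about the lifts of $v$. These balls are disjoint and pairwise nonadjacent, so it lies in just one of them.

Hence $\widetilde A$ has spread at most $2k$. Its stabilizer in the deck group fixes a lift of $v$, so is trivial. Thus all loops in $A$ are contractible in $\Sigma$.

**Step 2: the straightened arcs use many edges.** Components that are not good lie in the union $\Sigma_{\rm bad}$ of the closed faces with a side on a bad line. A line has $6n+1$ edges, so $\Sigma_{\rm bad}$ has at most
$$12\cdot2(6n+1)\cdot N/400\le nN/2$$
edges.

A class in $H_1(\Sigma)$ having zero intersection with every component of $Z$ comes from $H_1(\Sigma\setminus Z)$. By Step 1, such classes form a space of dimension at most $nN/2$. Since $\dim H_1(\Sigma)=2nN+1$, duality shows that the components of $Z$ span a subspace of $H_1(\Sigma,\partial\Sigma)$ of dimension at least $3nN/2$.

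Components in $\Sigma_{\rm bad}$ contribute at most $nN/2$ to this dimension, and good circles contribute nothing. So the good arcs span a subspace of dimension at least $nN$.

Straighten one lift of each good arc, and straighten its other lifts by translation. Each straightening has segments $P_0,\dots,P_h$ with $h\le2k$. Its projection to $\Sigma$ represents the same relative homology class as the arc. Therefore
$$\text{the projected straightenings together use at least }nN\text{ edges.}\tag{1}$$

**Step 3: long segments cover little.** Let the *link* $(v,i)$ be the parameter interval of line $v$ over block $i$. There are $nN$ links. Each passes through crossings six times and overlaps seven edges. We regard projected segments also as parameter intervals, so a segment meets only links of its own line.

Fix $1\le\ell\le n$. Call $(v,i)$ *deep* if a single segment contains all the links $(v,i-1),\dots,(v,i+\ell)$. For fixed $i$, fewer than $N/\sqrt\ell$ links $(v,i)$ are deep. Otherwise Lemma 5(2), applied to $J=\{i,\dots,i+\ell-1\}$, gives a crossing that straightenings run through along both branches. After lifting, this contradicts Lemma 6, because distinct lifts of components of $Z$ are disjoint. So there are at most $nN/\sqrt\ell$ deep links.

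Call a segment *long* if it meets at least $8\ell$ links. If a long segment meets $t$ links, at least $t-\ell-3\ge t/2$ of them are deep. Any finite family of intervals of integers has a subfamily with the same union and multiplicity at most two. Consequently
$$\text{the long segments together meet at most }4nN/\sqrt\ell\text{ links.}\tag{2}$$

**Step 4: induction on the number of turns.** Let $E_{-1}$ consist of the $2N$ links at the ends of lines. Obtain $E_j$ from $E_{j-1}$ by adding all links met by segments of index $j$. Put $u_j=|E_j|/(nN)$, so that $u_{-1}=2/n$.

A segment of index 0 starts in $E_{-1}$. A segment of index $j>0$ starts at a crossing with a link of $E_{j-1}$. In either case there are at most $6|E_{j-1}|$ possible starting links. The segments starting in a given link that are not long meet at most $16\ell$ links in total. By (2), for every $1\le \ell\le n$,
$$u_j\le97\,\ell\,u_{j-1}+4/\sqrt\ell .$$

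Take $\ell=\lceil u_{j-1}^{-2/3}\rceil$, which is at most $n$. Then $u_j\le200\,u_{j-1}^{1/3}$, and hence $u_j/3000\le(u_{j-1}/3000)^{1/3}$. Iterating,
$$u_{2k}\le3000\;n^{-1/3^{2k+1}}=\tfrac1{10}.$$
The straightenings therefore use at most $7nN/10$ edges. This contradicts (1). ∎

**Proof of Theorem A.** Let $M$ be the cover of $M_0$ corresponding to $\Sigma$. Then $b=2nN+1$, so $\log\log b\le Ck$. Restrict any map from $M$ to a graph to the section $\Sigma\subset M$. Proposition 7 and Lemma 2 give $\mathrm{UW}_1(M)\ge k/C-1$.

Pull back to $M$ the double cover from Proposition 3. For large $k$ it is connected, since otherwise that proposition would bound the width of $M$. All its connected covers have width at most $C$. Proposition 4 gives $\mathrm{HW}_1(M;R)\le C$. Rescale the metric by a constant depending only on $m$, and let $k\to\infty$. ∎

## 5. Proof of Theorem B

By scaling, it suffices to assume $\mathrm{UW}_1(\widetilde X)<1$ and prove $\mathrm{UW}_1(X)\le C\log^2(b_1(X)+2)$. From now on $C$ is universal.

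Let $\pi:\widetilde X\to X$ be the covering and $G$ its deck group. Triangulate $X$ so that all simplices of $\widetilde X$ have diameter at most 1, and let $V$ be the vertex set of $\widetilde X$. Any path between vertices can be replaced by an edge path in its 1-neighborhood.

Cochains are simplicial, with rational coefficients. The support of a 1-cochain is the union of the closed edges on which it is nonzero. We say that $u$ is *$t$-near* $u'$ if $\operatorname{supp}u$, together with some edge of $\operatorname{supp}u'$, has diameter at most $t$. A set is *$t$-connected* if any two of its points are joined by a chain in the set with steps at most $t$. Actions on trees are simplicial and without inversions.

### Small cuts

**Lemma 8.** *There is a family of subsets $D\subset V$, called elementary, with the following properties. The supports of the cochains $\delta1_D$ have diameter at most 9 and form a locally finite family. For every $h:V\to\mathbb Q$, the cochain $\delta h$ is a locally finite linear combination of cochains $\delta1_D$, with $D$ elementary, that are 24-near $\delta h$.*

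*Proof.* We use the distance-sphere argument of [GL]. Fix $o\in V$, and give a vertex $x$ the level $\lfloor d(o,x)\rfloor$. Put two vertices of level $j$ in the same *part* if an edge path through levels at least $j$ joins them. Distinct parts of one level are not adjacent, and each part has at most one lower neighbor. So the adjacency graph of the parts is a tree.

Each part has diameter at most 7. To see this, take $x,y$ in a part of level $j$. Form a triangle from geodesics $[o,x]$, $[o,y]$ and an edge path as above. Since $\widetilde X$ is simply connected, it maps to a tree with fibers of diameter at most 1. The fiber over the median of the images of $o,x,y$ meets all three sides. Its points on the two geodesics are at distance at least $j-2$ from $o$, hence within 3 of $x$ and $y$ respectively.

The elementary sets are the singletons and the sets $D_{tt'}$, where $tt'$ is an edge of the tree of parts and $D_{tt'}$ is the union of the parts on the $t'$ side. Choose a vertex $x_t$ in each part $t$. Then
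$$\delta h=\sum_t\sum_{x\in t}\big(h(x)-h(x_t)\big)\,\delta1_{\{x\}}+\sum_{tt'}\big(h(x_{t'})-h(x_t)\big)\,\delta1_{D_{tt'}},$$
where each edge $tt'$ is counted once. A nonzero term is supported within 8 of some $x_t$ such that $h$ is nonconstant within 15 of $x_t$. So $\operatorname{supp}\delta h$ has an edge within 16 of $x_t$. ∎

We use the following structure-tree theorem [DD, Theorem II.2.20]; see also [Du, §2].

> *Let $G$ act on a connected multigraph $Y$, and let $q\ge1$. There are a $G$-tree $T$ and an equivariant map $\nu:V(Y)\to V(T)$ with two properties. Each edge of $T$ induces a partition of $V(Y)$ crossed by at most $q$ edges. Any two vertices that can be separated by deleting at most $q$ edges have different images.*

Orient $T$ invariantly. For an edge $e$ of $T$, let $D_e$ be the preimage under $\nu$ of the side to which $e$ points.

**Lemma 9.** *For every set $A$ of edges of $X$ there is an equivariant map $\nu$ from $V$ to the vertices of a $G$-tree such that:*

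1. *each $\delta1_{D_e}$ is supported on finitely many edges, all lying over $A$;*
2. *if an elementary set $D$ separates $x$ from $y$, and $\delta1_D$ is supported over $A$, then $\nu(x)\ne\nu(y)$.*

*Proof.* By cocompactness, some $q$ bounds the number of edges in the coboundary of every elementary set. In the 1-skeleton of $\widetilde X$, replace each edge not over $A$ by $q+1$ parallel edges. Apply the quoted theorem. ∎

### Equivariant interpolation

A *wall system* is a $G$-invariant family of compact connected subpolyhedra $\tau\subset\widetilde X$ with disjoint, locally finite bicollars $N_\tau\cong\tau\times[-1,1]$. We require $G$ to permute the collars and preserve their second coordinate. The components of the complement of the walls are the *chambers*. For $\Phi\subset\widetilde X$, let $\operatorname{St}\Phi$ be the union of $\Phi$ and the collars that meet it.

The next lemma is an equivariant form of the interpolation of [BB1]. Compare the refinement of trees in [GuL] and the collar construction in [BI].

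**Lemma 10.** *Let a wall system be given, and let $p:\widetilde X\to T$ be a continuous equivariant map to a $G$-tree. There is another such map $p':\widetilde X\to T'$ with the following property. Each fiber of $p'$ lies in $\operatorname{St}\Phi$ for some fiber $\Phi$ of $p$, and also in $\operatorname{St}Q$ for some chamber $Q$.*

*Proof.* The stabilizer of a wall $\tau$ is finite, so it fixes a point of the compact subtree $p(N_\tau)$. Choose such points $t_\tau$ equivariantly. There are finitely many orbits of walls, so after subdivision these points are vertices.

Take a copy $T_Q$ of $T$ for each chamber $Q$. For each wall $\tau$, join the copies of $t_\tau$ belonging to its two adjacent chambers by a new edge. The dual graph of the walls is a tree, since $\widetilde X$ is simply connected. So the result $T'$ is a $G$-tree.

For $x\in Q$ outside the collars, put $p'(x)=p(x)\in T_Q$. Now let $x\in N_\tau$ have collar coordinate $s$. For $|s|\le\frac12$, let $p'$ run along the new edge. For $|s|\ge\frac12$, let $p'(x)$ be the point at fraction $2|s|-1$ along $[t_\tau,p(x)]$, in the copy of $T$ belonging to the chamber of $x$. This map is continuous and equivariant.

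A fiber over an interior point of a new edge lies in one collar. A fiber over $t\in T_Q$ lies in $Q$. Each of its points lies either in $p^{-1}(t)$ or in a collar $N_\tau$ with $t\in p(N_\tau)$. Both inclusions follow. ∎

**Proposition 11.** *Suppose the vertices of $X$ are colored with $\chi$ colors so that every monochromatic 20-connected set has diameter at most $\Delta$. Then $\mathrm{UW}_1(X)\le C\chi(\Delta+1)$.*

*Proof.* Let $A_i$ be the set of edges contained in the closed 9-neighborhood of the vertices of color $i$. Each elementary coboundary is supported over some $A_i$. Let $X_i$ be the union of the closed simplices with an edge in $A_i$. Its components have diameter at most $\Delta'=\Delta+20$.

Apply Lemma 9 to $A_i$, obtaining $\nu_i$. Extend $\nu_i$ equivariantly over $\widetilde X$, mapping each simplex into the subtree spanned by the images of its vertices. By simplicial approximation, we may take the extension to be simplicial on an invariant subdivision. The components of the preimages of edge midpoints form a wall system, with collars given by the middle thirds of the edges. The collars are compact and lie over $X_i$, by Lemma 9(1). Vertices of $V$ in one chamber have the same image under $\nu_i$.

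Starting with a constant map, apply Lemma 10 once for each color. We obtain an equivariant map $p:\widetilde X\to T$. It descends to a map $X\to T/G$ whose fibers are the projections of the fibers of $p$.

Put $\lambda=(\chi+1)\Delta'+1$. Suppose that $p(x)=p(y)$ and $d(\pi x,\pi y)>2\lambda+100$. We derive a contradiction.

For each $i$, Lemma 10 gives a chamber $Q_i$ of the $i$th system to which both $x$ and $y$ are joined by chains of at most $\chi$ collars. Join the ends of these chains by a path in $Q_i$. Its projection has diameter greater than $\Delta'$, so the path meets a closed simplex with no edge over $A_i$. Every such simplex that it meets lies in $Q_i$.

Taking the first and last such simplices, we find $x_i,y_i\in V\cap Q_i$, joined to $x,y$ respectively by paths whose projections have diameter at most $\lambda$. In particular $\nu_i(x_i)=\nu_i(y_i)$.

Let $h$ be the indicator of the vertices projecting within $\lambda+50$ of $\pi x$. Then $h(x_1)\ne h(y_1)$. By Lemma 8, some elementary $D$ separates $x_1$ from $y_1$, with $\delta1_D$ being 24-near $\delta h$. The projection of its support is at distance at least $\lambda+25$ from both $\pi x$ and $\pi y$.

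Hence all the $x_i$ lie on one side of $D$, and all the $y_i$ on the other. Choose $i$ such that $\delta1_D$ is supported over $A_i$. Lemma 9(2) gives $\nu_i(x_i)\ne\nu_i(y_i)$, a contradiction. ∎

### Finding the coloring

The *push-forward* of a finitely supported cochain $u$ on $\widetilde X$ is the cochain on $X$ whose lift is $\sum_{g\in G}gu$. A *small cocycle* is the push-forward of an elementary coboundary. Its support has diameter at most 9.

**Lemma 12.** *For every set $U$ of vertices of $X$, the cochain $\delta1_U$ is a linear combination of small cocycles that are 50-near $\delta1_U$.*

*Proof.* Let $A$ consist of the edges whose union with some edge of $\operatorname{supp}\delta1_U$ has diameter at most 24. Take $\nu:V\to V(T)$ from Lemma 9, and put $h=1_U\circ\pi$. By Lemmas 8 and 9(2), we can write $h=\bar h\circ\nu$. Setting $\bar h=0$ off the image of $\nu$ makes $\bar h$ invariant. Then
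$$\delta h=\sum_e\delta\bar h(e)\,\delta1_{D_e}.$$

Only finitely many orbits of edges $e$ have $\delta1_{D_e}\ne0$. Each such edge has finite stabilizer, by Lemma 9(1). Grouping the sum by orbits expresses $\delta1_U$ as a rational combination of the push-forwards of the $\delta1_{D_e}$. These cochains are finitely supported over $A$. Decompose each of them by Lemma 8. ∎

**Lemma 13.** *The hypothesis of Proposition 11 holds with $\chi,\Delta\le C\log(b_1(X)+2)$.*

*Proof.* Choose $b\le b_1(X)$ small cocycles whose cohomology classes span those of all small cocycles. Delete the edges in their supports from the 1-skeleton of $X$, and call the remaining graph $Y$. Every small cocycle evaluates to zero on every closed path in $Y$.

Put $\rho=60$. Call a vertex *far* if its distance from the deleted edges exceeds $10\rho$.

**Far vertices.** Call two vertices *neighbors* if they are joined by a path in $Y$ whose diameter in $X$ is at most $\rho$. Vertices within distance 50 of each other are neighbors, provided one of them is more than $\rho$ from the deleted edges. Choose a root in each component of $Y$. Let $f$ be the distance from the root in the neighbor graph, and color far vertices by the parity of $f$.

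Let $x,y$ belong to a monochromatic 20-connected set of far vertices. Then $f(x)=f(y)=j$ for some $j$, and a path $\eta$ in $Y$ joins $x$ to $y$ with $f\ge j-1$ at all its vertices. We claim that $d(x,y)\le9\rho$. This is clear if $j\le3$, so assume $j\ge4$.

Join the root to $x$ by a path $\sigma^x=\sigma_0^x\cdots\sigma_{j-1}^x$ in $Y$ realizing a shortest chain of neighbors. Each $\sigma_i^x$ has diameter at most $\rho$, and $f\in\{i,i+1\}$ at its vertices. Define $\sigma^y$ likewise.

Let $U$ be the set of vertices of this component of $Y$ with $f\le j-3$. The cochain $\delta1_U$ is nonzero on $\sigma_{j-4}^x\cdots\sigma_{j-1}^x$. By Lemma 12, so is some small cocycle $u$ that is 50-near $\delta1_U$.

The support of $u$, and the edge of $\operatorname{supp}\delta1_U$ witnessing nearness, lie within $5\rho$ of $x$. Since $x$ is far, that edge belongs to $Y$, so its endpoints have $f$-values $j-3$ and $j-2$. Every vertex of $\operatorname{supp}u$ is a neighbor of both endpoints. Hence $f\in\{j-3,j-2\}$ on $\operatorname{supp}u$.

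Thus $u$ vanishes along $\eta$, and along all but the last four pieces of $\sigma^x$ and of $\sigma^y$. Since $u$ evaluates to zero on closed paths in $Y$, we get $u(\sigma^y)=u(\sigma^x)\ne0$. So $\operatorname{supp}u$ comes within $4\rho$ of both $x$ and $y$, which proves the claim.

**Other vertices.** If $b=0$, there are none. Otherwise each lies within $11\rho$ of one of $b$ centers, one in each deleted support. We color the centers by the standard ball-growing procedure; see [LS].

Put $\mu=23\rho$, and choose an available center. Take the least $j\ge0$ such that its ball of radius $(j+1)\mu$ contains at most twice as many available centers as its ball of radius $j\mu$. Then $j\le\log_2b$. Give the available centers in the smaller ball the current color, and make all centers in the larger ball unavailable. Repeat until no center is available. This colors at least half of the centers. Start again on the uncolored ones with a new color.

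At most $1+\log_2b$ colors are used, and every monochromatic $\mu$-connected set of centers has diameter at most $2\mu\log_2b$. Give each vertex that is not far the color of a center within $11\rho$ of it. Vertices at distance at most 20 have centers at distance at most $\mu$. So monochromatic 20-connected sets of these vertices have diameter at most $2\mu\log_2b+22\rho$. Together with the two colors for far vertices, this is the required coloring. ∎

Proposition 11 and Lemma 13 prove Theorem B. ∎
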